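# On the Three-Point Function of Single-Field Inflation to All Orders in Slow Roll

Claude

*Autonomous unpublished manuscript*

## Abstract

The tree-level three-point function of the curvature perturbation is computed for canonical single-field inflation in the Bunch–Davies vacuum. Previous slow-roll results for general triangles extend to next-to-leading order. Here the cubic interactions are first reduced, without a slow-roll approximation, to two types of time integral. For power-law inflation, this gives a closed formula valid for every triangle and every $0<\epsilon<1$. For a general slow-roll background, a formula is derived which gives each order as a finite sum, and the $n$-th correction is shown to consist of multiple polylogarithms of weight at most $n$. The complete next-to-next-to-leading-order bispectrum is written out in terms of logarithms and three dilogarithms. The results are checked against the squeezed-limit consistency relations and against gravity in five-dimensional de Sitter space.

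## 1 Introduction

The three-point function (bispectrum) of single-field inflation was obtained by Maldacena at leading order in slow roll [1]. The recent review by Al-Samra [2], which is the starting point of this work, ends with a computation at the same order. In that approximation, the modes are those of a massless field in de Sitter space and the couplings are frozen at horizon exit.

The next-to-leading order (NLO) was expressed through quadratures by Chen, Huang, Kachru and Shiu [3]. It was evaluated in closed form by Burrage, Ribeiro and Seery [4], whose paper is the closest earlier work and explicitly leaves the following order open. Adshead, Hu and Miranda gave a first-order treatment for general time dependence [5], and the NLO mixed and tensor bispectra of Horndeski gravity were obtained recently [6]. No result beyond NLO for general triangles appears to be available. In contrast, the two-point function is known at second [7], third [8] and now arbitrary order [9].

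Away from slow roll, bispectra have been computed for large $\epsilon$ when a varying sound speed keeps the spectrum close to scale invariance [10, 11]. For canonical power-law inflation, the analytic results concern the overall scaling, the squeezed limit and special cases [12, 13].

Three new results are derived in this work, each for arbitrary triangles:

1. the exact bispectrum of power-law inflation, Eqn. 19;
2. the slow-roll bispectrum to all orders, Eqs. 30–31;
3. its explicit form through next-to-next-to-leading order (NNLO), Eqn. 39.

Several tools are borrowed. The cubic action is that of references [1, 3], and its simplification through the linear equation of motion follows the approach of [1, 5]. The integral that remains for power-law inflation is a two-loop vacuum integral in non-integer dimension, whose solution by characteristics and description by the angles of a triangle are known [14, 15]. Ordered exponential integrals are known to produce polylogarithms in other cosmological settings [16, 17]. The required properties of these integrals are derived below to keep the presentation self-contained.

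Section 2 introduces the background and the two-point function, and section 3 reduces the cubic interactions. Section 4 treats power-law inflation. Section 5, in four subsections, covers the slow-roll modes, the all-orders formula, the NNLO result and its limits. Section 6 concludes. The time integrals are evaluated in appendix A, and an independent check is given in appendix B.

## 2 Inflaton background and curvature perturbation

### 2.1 Slow-roll expansion

A minimally coupled inflaton with a canonical kinetic term is considered, with $M_\text{pl}=1$. The Hubble-flow parameters are:

$$\epsilon=\epsilon_1=-\frac{d\ln H}{d\ln a}\ ,\qquad \epsilon_{n+1}=\frac{d\ln|\epsilon_n|}{d\ln a}\ ,\qquad \eta=\epsilon_2\ . \tag{1}$$

Each counts as first order, and $\mathcal O_n$ denotes terms of order $n$ and higher. Time is measured by $s\in(0,\infty)$, which is minus the conformal time. Throughout, a prime denotes $d/ds$ and **a dot denotes $d/d\ln s$**. With $h=aHs$, one has:

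$$\frac{d}{d\ln s}=-h\,\frac{d}{d\ln a}\ ,\qquad \dot h=h-(1-\epsilon)h^2\ ,\qquad h=1+\epsilon+\epsilon^2+\epsilon\eta+\mathcal O_3\ . \tag{2}$$

It is convenient to define:

$$\theta=\frac{1}{a\sqrt\epsilon}\ ,\qquad \delta=\frac{\dot\theta}{\theta}-1=h\left(1+\frac\eta2\right)-1\ . \tag{3}$$

A dot raises the order by one. Therefore, at any fixed order, $\epsilon$, $\eta$, $\delta$ and $\theta/s$ are polynomials in $\ln s$. The slow-roll expansion is understood in this usual, order-by-order sense.

### 2.2 Two-point function

In the comoving gauge, the spatial metric is $a^2e^{2\mathcal R}\delta_{ij}$ and the quadratic Lagrangian is $\theta^{-2}\left(\mathcal R'^2-(\partial\mathcal R)^2\right)$. Let $u(s;k)$ be the mode which behaves as $e^{-iks}$ at early times, normalised to $u(0)=1$. It satisfies:

$$p=\frac{u'}{\theta^2}\ ,\qquad p'=-\frac{k^2u}{\theta^2}\ ,\qquad \text{Im}\,(u^*p)=-\frac{1}{4P(k)}\ . \tag{4}$$

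The last equation is the canonical commutation relation, and $P(k)$ is the late-time power spectrum. In the de Sitter limit, $u=(1+iks)e^{-iks}$ and $P=H^2/(4\epsilon k^3)$. The variable $v=\theta p/k^2$, a rescaled Newtonian potential [18], obeys:

$$v''+\left(k^2-\frac{\theta''}{\theta}\right)v=0\ ,\qquad u=\theta'v-\theta v'\ . \tag{5}$$

## 3 Cubic interactions

After the lapse and shift are eliminated, the cubic Lagrangian is given as follows [1, 3, 4, 19]:

$$\begin{aligned}\mathcal L_3={}&\frac{\epsilon}{\theta^2}\Big[\mathcal R\mathcal R'^2+\mathcal R(\partial\mathcal R)^2-2\mathcal R'\,\partial\mathcal R\cdot\partial\partial^{-2}\mathcal R'\Big]\\&+\frac{\epsilon^2}{\theta^2}\Big[\tfrac12\mathcal R'\,\partial\mathcal R\cdot\partial\partial^{-2}\mathcal R'+\tfrac14\partial^2\mathcal R\,(\partial\partial^{-2}\mathcal R')^2\Big]-\frac\eta2\left(\frac{\mathcal R^2\mathcal R'}{\theta^2}\right)'\ .\end{aligned} \tag{6}$$

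This expression is exact in the slow-roll parameters. Its last term includes the boundary term which replaces Maldacena's field redefinition. The omitted terms vanish on the linear equation of motion, or are boundary terms which either commute with $\mathcal R$ or are suppressed by $(k/aH)^2$.

At cubic order $H_\text{int}=-\int d^3x\,\mathcal L_3$, so the non-local terms generated by the shift contribute. Such a term is absent from the flat-gauge Hamiltonian used in [2]. The leading-order comparison below is therefore made with [1].

The bispectrum is defined by $\langle\mathcal R_{\mathbf k_1}\mathcal R_{\mathbf k_2}\mathcal R_{\mathbf k_3}\rangle=(2\pi)^3\delta^3(\sum\mathbf k_i)\,B$. With $P_i=P(k_i)$, the in–in formula reads:

$$B=-2P_1P_2P_3\lim_{s_0\to0}\text{Im}\int_{s_0}^\infty ds\,V\ . \tag{7}$$

Here $V$ is $\mathcal L_3$ summed over the six assignments of the modes $u_ie^{i\mathbf k_i\cdot\mathbf x}$ to its three fields, and the Bunch–Davies prescription applies at the upper limit. The following notation is used:

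$$K=\sum_ik_i\ ,\qquad S=\sum_ik_i^2\ ,\qquad T=\sum_{i<j}k_i^2k_j^2\ ,\qquad J^2=4T-S^2=4\left(k_2^2k_3^2-(\mathbf k_2\cdot\mathbf k_3)^2\right)\ .$$

Thus $J$ is four times the area of the momentum triangle. Let $Z_1=u_1u_2'u_3'$ and $U_1=p_1u_2u_3$, with the other indices obtained cyclically. The operators in Eqn. 6 give:

$$\begin{aligned}&\mathcal R\mathcal R'^2\to2\sum_iZ_i\ ,\qquad \mathcal R'\,\partial\mathcal R\cdot\partial\partial^{-2}\mathcal R'\to\left(\frac{\mathbf k_1\cdot\mathbf k_2}{k_2^2}+\frac{\mathbf k_1\cdot\mathbf k_3}{k_3^2}\right)Z_1+\text{cyc}\ ,\\&\mathcal R(\partial\mathcal R)^2\to S\,u_1u_2u_3\ ,\qquad\partial^2\mathcal R\,(\partial\partial^{-2}\mathcal R')^2\to\frac{2k_1^2\,\mathbf k_2\cdot\mathbf k_3}{k_2^2k_3^2}\,Z_1+\text{cyc}\ .\end{aligned}$$

Using momentum conservation results in:

$$\theta^2V=\epsilon\Big(S\,u_1u_2u_3+\sum_i\chi_iZ_i\Big)-\frac{\epsilon^2J^2}{4k_1^2k_2^2k_3^2}\sum_ik_i^2Z_i-\eta\,\theta^2\sum_iU_i'\ , \tag{8}$$

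where $\chi_1=4+(k_1^2-k_2^2)/k_3^2+(k_1^2-k_3^2)/k_2^2$. On the other hand, Eqn. 4 implies:

$$\theta^2U_1'=Z_2+Z_3-k_1^2u_1u_2u_3\ ,\qquad\sum_ik_i^2Z_i=-k_1^2k_2^2k_3^2\,\theta^6\left(\frac{v_1v_2v_3}{\theta^3}\right)'\ . \tag{9}$$

The coefficients $b_i=2-S/k_i^2$ satisfy:

$$\sum_ib_ik_i^2=-S\ ,\qquad\chi_1=b_2+b_3+\frac{2T}{k_2^2k_3^2}\ . \tag{10}$$

Therefore, the whole vertex is a combination of the derivatives in Eqn. 9:

$$V=\sum_ig_iU_i'-K^4G\,\theta^4\left(\frac{v_1v_2v_3}{\theta^3}\right)'\ ,\qquad g_i=\epsilon b_i-\eta\ ,\qquad G=\frac{8T\epsilon-J^2\epsilon^2}{4K^4}\ . \tag{11}$$

At late times, Eqn. 4 gives $\text{Re}\,v=O(s/\theta)$ and $\text{Im}\,v=O(\theta)$, so $\text{Im}(\theta v_1v_2v_3)=O(s^2)$. The last term can thus be integrated by parts with no boundary contribution:

$$B=-2P_1P_2P_3\,\text{Im}\int_0^\infty ds\left[\sum_ig_iU_i'+K^4\,\frac\theta s\Big(4(1+\delta)G+\dot G\Big)v_1v_2v_3\right]\ , \tag{12}$$

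where the imaginary part is taken before the lower limit. No slow-roll approximation has been made.

## 4 Three-point function for power-law inflation

For an exponential potential, $\epsilon\in(0,1)$ is constant on the attractor, $\eta=0$ and $\delta=\epsilon/(1-\epsilon)$. One can set $\theta=s^{1+\delta}$, since a constant factor in $\theta$ rescales $B/(P_1P_2P_3)$ and $1/P$ in the same way. The mode $u$ depends only on $ks$, and hence:

$$\frac1{4P(k)}=\mathcal C\,k^{2+\beta}\ ,\qquad\beta=1+2\delta=\frac{1+\epsilon}{1-\epsilon}\ , \tag{13}$$

for a constant $\mathcal C$. The first term in Eqn. 12 is now a total derivative, with $\text{Im}\int U_i'\,ds=1/(4P_i)$. The second term requires only the first of the following integrals:

$$M=\text{Im}\!\int_0^\infty\! ds\,s^\delta v_1v_2v_3\ ,\qquad M_1=\text{Im}\!\int_0^\infty\! ds\,u_1v_2v_3\ ,\qquad M_0=\text{Im}\!\int_0^\infty\! ds\,\frac{u_1u_2u_3}{\theta^2}\ . \tag{14}$$

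The integrals $M_2$ and $M_3$ are defined cyclically. All of them converge at $s=0$, where the imaginary parts of the integrands are $O(s)$.

Since $s^\delta v$ depends only on $ks$, Eqn. 5 gives $k\,\partial_kv=\beta v-s^{-\delta}u$. This relation and the integral of the first identity in Eqn. 9 respectively yield:

$$k_i\frac{\partial M}{\partial k_i}=\beta M-M_i\ ,\qquad k_3^2M_2+k_2^2M_3-M_0=\mathcal C\,k_1^\beta\ . \tag{15}$$

Subtracting the second equation with $1\leftrightarrow2$ eliminates $M_0$:

$$\mathcal X\,\frac{M}{(k_1k_2k_3)^\beta}=\mathcal C\,\frac{k_1^\beta-k_2^\beta}{(k_1k_2k_3)^\beta}\ ,\qquad\mathcal X=k_3^2\left(k_1\partial_{k_1}-k_2\partial_{k_2}\right)+(k_1^2-k_2^2)\,k_3\partial_{k_3}\ . \tag{16}$$

Let $\alpha_i$ be the interior angle opposite to $k_i$, and let $k_c=2k_1k_2k_3/J$ be the diameter of the circumscribed circle, so that $k_i=k_c\sin\alpha_i$. The vector field $\mathcal X$ annihilates $k_1k_2$ and $k_3^2-k_1^2-k_2^2$, and therefore also $J$ and $\alpha_3$. Moreover, $\mathcal X\ln(k_1/k_2)=2k_3^2$ and $\cot\alpha_1+\cot\alpha_2=2k_3^2/J$. It follows that $\mathcal X\alpha_1=-\mathcal X\alpha_2=J$.

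As $M$ is homogeneous of degree $\beta-2$, it can be written in terms of a function $\Theta$ of the angles alone:

$$M=-\mathcal C\,\frac{k_c^\beta}{J}\,\Theta\qquad\Rightarrow\qquad\left(\partial_{\alpha_1}-\partial_{\alpha_2}\right)\Theta=\sin^\beta\alpha_2-\sin^\beta\alpha_1\ . \tag{17}$$

This equation and its permutations determine $\Theta$ on $\sum\alpha_i=\pi$ up to a constant. When the triangle is flattened with non-zero sides, the angles tend to $(\pi,0,0)$ and $k_c^\beta/J$ diverges, while $M$ stays finite. Hence $\Theta$ vanishes there, which fixes the constant:

$$\Theta=\int_0^\pi d\varphi\,\sin^\beta\varphi-\sum_{i=1}^3\int_0^{\alpha_i}d\varphi\,\sin^\beta\varphi\ . \tag{18}$$

These integrals are incomplete beta functions. Substituting in Eqn. 12 gives the first result:

$$\boxed{\ \frac{B}{P_1P_2P_3}=\frac\epsilon2\sum_i\left(\frac S{k_i^2}-2\right)\frac1{P_i}+\frac{\epsilon\,(8T-\epsilon J^2)}{2(1-\epsilon)}\,\frac{\Theta}{J\,k_c^2\,P(k_c)}\ } \tag{19}$$

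It holds for all $0<\epsilon<1$, with flattened triangles obtained as limits.

For example, $\epsilon=1/3$ corresponds to $\beta=2$ and $\Theta=\sin\alpha_1\sin\alpha_2\sin\alpha_3=J/(2k_c^2)$. Therefore,

$$\frac1{P}=4\mathcal C\,k^4\ ,\qquad\frac B{P_1P_2P_3}=4\mathcal C\left(T+\frac{J^2}8\right)\ . \tag{20}$$

This case is reproduced in appendix B without using the cubic action.

## 5 Three-point function in the slow-roll regime

The shape of the triangle is described by the following variables:

$$q_i=\frac{k_i}K\ ,\qquad r_i=2q_i\in(0,1]\ ,\qquad y_i=1-r_i\ . \tag{21}$$

It is convenient to replace $ik_i$ by $\kappa_i=q_i\mathcal K$ and to compute for real $\mathcal K>0$. Each order is analytic for $\text{Re}\,\mathcal K>0$, and the limit $\mathcal K\to iK$ is precisely the Bunch–Davies prescription. One then defines:

$$\sigma=\mathcal Ks\ ,\qquad L=\ln\sigma+\gamma_E\ ,\qquad\langle Q\rangle=\text{f.p.}\int_{\sigma}^\infty d\tilde\sigma\,e^{-\tilde\sigma}Q(\tilde\sigma)\ . \tag{22}$$

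The finite part, f.p., is the coefficient of $\sigma^0L^0$ in the expansion at small $\sigma$. The time $s_*=e^{-\gamma_E}/\mathcal K$, at which $L=0$, serves as the reference time.

### 5.1 Mode functions

Two background functions, $\omega$ and $c$, are defined by iterating the following equations:

$$\omega=\delta+\frac{\dot c}c\ ,\qquad c=1+\delta+\omega\qquad\Rightarrow\qquad\omega=\delta+2\dot\delta+2\ddot\delta-4\delta\dot\delta+\mathcal O_4\ . \tag{23}$$

The definition is equivalent to $\omega+\omega^2-\dot\omega=\delta+\delta^2+\dot\delta=s^2\theta''/\theta$. Direct differentiation then shows that Eqn. 5 is solved by:

$$v=z\,(\phi_++\phi_-)\ ,\qquad u=z\,\frac\theta s\Big[(c+\kappa s)\phi_++(c-\kappa s)\phi_-\Big]\ ,\qquad\phi_\pm'=\mp\kappa\phi_\pm-\frac\omega s\,\phi_\mp\ . \tag{24}$$

The vacuum condition is $e^{\kappa s}(\phi_+,\phi_-)\to(1,0)$ as $s\to\infty$, and the constant $z(\kappa)$ is fixed by $u(0)=1$.

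For each subset $I\subseteq\{1,2,3\}$, let $r_I=\sum_{i\in I}r_i$ and $\Psi_I=e^\sigma\prod_{i\in I}\phi_{i,-}\prod_{i\notin I}\phi_{i,+}$. The eight subsets are the vertices of a cube, and $I'\sim I$ means that they differ by one element. From Eqn. 24:

$$\frac{d\Psi_I}{d\sigma}=r_I\Psi_I-\frac\omega\sigma\sum_{I'\sim I}\Psi_{I'}\ . \tag{25}$$

To solve this system, the following iterated integrals are introduced for $E_j\ge0$ and $E_n>0$:

$$F_{E_1\dots E_n}(\sigma)=\int_\sigma^\infty\frac{dt}t\,e^{-E_1(t-\sigma)}F_{E_2\dots E_n}(t)\ ,\qquad\frac{dF_{E_1\dots E_n}}{d\sigma}=E_1F_{E_1\dots E_n}-\frac{F_{E_2\dots E_n}}\sigma\ . \tag{26}$$

For the empty list, $F=1$. All the others are $O(1/\sigma)$ at infinity. Their finite parts are denoted by $A_{E_1\dots E_n}$.

Consider walks $w=(I_1,\dots,I_n,I_{n+1}=\varnothing)$ on the cube, in which each step either follows an edge or stays at the same vertex. Let $\bar w$ denote $w$ with its first entry removed. The weight $C_w$ equals 1 for $n=0$, equals $\omega\,C_{\bar w}$ if $I_1\sim I_2$, and equals $\dot C_{\bar w}$ if $I_1=I_2$. The solution is:

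$$\Psi_I=\sum_{w:\ I_1=I}C_w(L)\,F_{r_{I_1}\dots r_{I_n}}(\sigma)\ . \tag{27}$$

To verify this, one differentiates using Eqn. 26. The terms containing $\dot C_w$ cancel against those from walks whose first step stays in place. The walks whose first step follows an edge produce the last term of Eqn. 25. A walk with non-zero weight ends along an edge, so $r_{I_n}>0$ and the vacuum condition holds.

Importantly, $C_w$ starts at order $n$, so only finitely many walks contribute at each order. For example,

$$\sum_I\Psi_I=1+\omega\sum_iF_{r_i}+\dot\omega\sum_iF_{r_ir_i}+\omega^2\Big(\sum_iF_{0r_i}+\sum_{i<j}F_{r_i}F_{r_j}\Big)+\mathcal O_3\ . \tag{28}$$

Here $F_aF_b=F_{a+b,a}+F_{a+b,b}$ was used, which holds because both sides obey the same differential equation and vanish at infinity.

A single mode is described by the walks confined to the edge $\{\varnothing,\{i\}\}$. Taking the finite part of $u$ in Eqn. 24 gives its normalisation:

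$$\frac1{z_i}=\Big(\frac{\theta c}s\sum_{w\ \text{on the edge}}C_w\,A_{r_{I_1}\dots r_{I_n}}\Big)_{s=s_*}\ ,\qquad\frac1{4k^3P(k)}=|z(ik)|^2\ . \tag{29}$$

The second equation follows from evaluating $\text{Im}(u^*p)$ at early times.

### 5.2 Three-point function to all orders

At each order $u=1+O(s^2\ln^ns)$, so Eqn. 4 gives:

$$U_i=-\kappa_i^2\int_s^\infty\frac{d\tilde s}{\theta^2}+\kappa_i^3N(\kappa_i)+O(s\ln^ns)\ ,$$

where $N$ is a real polynomial in $\ln\kappa$. The first term is real for $\kappa_i=ik_i$. Its contribution to Eqn. 12, which is the only divergent one, thus drops out of the imaginary part. The integral may therefore be replaced by its finite part.

Eqn. 4 also gives $\text{Re}\,N(ik)=1/(4k^3P)$. Since $\ln(ik)=\ln k+i\pi/2$, this determines $N$:

$$N(k)=\sec\left(\frac\pi2\,\frac{d}{d\ln k}\right)|z(ik)|^2\ .$$

The first term of Eqn. 12 is now integrated by parts, and Eqn. 24 is substituted. The finite part of the integral is $\mathcal K^3f$, where:

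$$\boxed{\ f=-\sum_iq_i^3\,g_i(s_*)\,N(\kappa_i)+z_1z_2z_3\sum_I\bigg\langle\frac\theta s\,\Psi_I\bigg[4(1+\delta)G+\dot G+\sum_iq_i^2\,\dot g_i\prod_{j\ne i}\Big(\frac c\sigma+e_j^Iq_j\Big)\bigg]\bigg\rangle\ } \tag{30}$$

Here $e_j^I=-1$ for $j\in I$, and $e_j^I=+1$ otherwise.

At fixed shape, $f$ depends on $\mathcal K$ only through $s_*$, and the continuation $\mathcal K\to iK$ shifts $\ln s_*$ by $-i\pi/2$. With $D=d/d\ln s_*$, it follows that $B=2K^3P_1P_2P_3\cos(\pi D/2)f$. Similarly, $1/P(K/2)=\frac12K^3\cos(\pi D/2)N_*$, where $N_*=N(\mathcal K/2)$. Therefore,

$$\boxed{\ B=\mathcal S\,\frac{P_1P_2P_3}{P(K/2)}\ ,\qquad\mathcal S=4\,\frac{\cos(\pi D/2)\,f}{\cos(\pi D/2)\,N_*}\bigg|_{s_*=e^{-\gamma_E}/K}\ } \tag{31}$$

The last two equations are the second result. After the background is expanded in $L$, only the averages $\langle\sigma^{-j}L^mF_{E_1\dots E_\ell}\rangle$ with $j=0,1,2$ occur. Appendix A reduces them to multiple polylogarithms, of weight at most $m+\ell$ for $j=0$ and at most $m+\ell+1$ for $j=1,2$. The only denominator is a single factor $1-E_1$ for $j=0$, and $1-r_I$ takes the values $\pm1$ and $\pm y_i$.

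Consider now the term of order $n+1$. Each power of $L$ and each step of a walk costs one order. Hence $m+\ell\le n$ in the terms containing $G$. The terms with $j>0$ contain $\dot g_i=\mathcal O_2$, so for them $m+\ell\le n-1$. The factors $z_i$, $N$ and the cosines add no more weight than order, with $\pi$ counted as weight one.

In conclusion, **the $n$-th correction to $\mathcal S$ is a polynomial in the Hubble-flow parameters whose coefficients are finite sums of multiple polylogarithms of weight at most $n$. Each polylogarithm is multiplied by a polynomial in the $q_i$ and by at most one factor $1/y_i$.** The poles at flattened triangles, $y_i=0$, are removable because the original averages are continuous there.

### 5.3 Next-to-next-to-leading order

From here on, background quantities outside the averages are evaluated at $s_*$. The following functions of the shape are used:

$$l_i=\ln r_i\ ,\quad\lambda_i=-\frac{l_i}{y_i}\ ,\quad\mu_i=\lambda_i+l_i\ ,\quad\Lambda_i=\text{Li}_2(y_i)\ ,\quad\Omega=\sum_i\Lambda_i+\sum_{i<j}l_il_j-\frac{\pi^2}6\ . \tag{32}$$

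Let $\hat\theta=\theta(s_*)/s_*$. Through second order, Eqn. 29 and the values in appendix A give:

$$\begin{aligned}&z_i=\frac1{\hat\theta c}\exp\left[\omega l_i-\dot\omega\left(\frac{l_i^2}2+\frac{\pi^2}{12}\right)-\frac{\pi^2}4\omega^2\right]\ ,\\&N(\kappa_i)=N_*\rho_i\ ,\qquad N_*=\frac{1-\pi^2\dot\omega/6}{\hat\theta^2c^2}\ ,\qquad\rho_i=\exp\left(2\omega l_i-\dot\omega l_i^2\right)\ .\end{aligned} \tag{33}$$

The terms containing $G$ are considered first. One inserts $\theta/s=\hat\theta\left[1+\delta L+\frac12(\omega^2+\dot\omega)L^2\right]$ and Eqn. 28, in which $\omega(L)=\omega+\dot\omega L$. The averages in Eqn. 50 then yield:

$$\begin{aligned}\Big\langle\frac{\theta}{s\hat\theta}\sum_I\Psi_I\Big\rangle={}&1+\omega\sum_i\lambda_i+\dot\omega\Big(\frac{\pi^2}{12}+\sum_i\frac{l_i^2}{2y_i}\Big)\\&+\omega^2\Big[\frac{7\pi^2}{12}+\sum_i\Big(\frac{l_i^2}2+\Lambda_i\Big)-\Big(\frac{\sum_j\Lambda_j-\pi^2/6+l_2l_3}{y_1}+\text{cyc}\Big)\Big]\ .\end{aligned}$$

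Multiplying by $\hat\theta z_1z_2z_3/N_*$ gives $W/c$, where:

$$W=1+\omega\sum_i\mu_i+\Big(\omega^2-\frac{\dot\omega}2\Big)\sum_i\mu_il_i+\omega^2\,\Omega\Big(1-\sum_i\frac1{y_i}\Big)\ . \tag{34}$$

The time dependence of $4(1+\delta)G+\dot G$ requires the same average with an extra $L$ or $L^2$. To the required order, these equal $\omega(\pi^2/6-\sum_i\Lambda_i/y_i)$ and $\pi^2/6$ respectively. Since $(1+\delta)/c=1-\omega+2\omega^2+\mathcal O_3$, the contribution to $f/N_*$ is:

$$4(1-\omega+2\omega^2)WG+\Big[1+\omega\Big(\sum_i\Big(\mu_i-\frac{4\Lambda_i}{y_i}\Big)-2+\frac{2\pi^2}3\Big)\Big]\dot G+\frac{\pi^2}3\ddot G\ . \tag{35}$$

The coefficient of $q_1^2\dot g_1$ is needed only to first order. The four relevant vertices of the cube give the following averages:

$$\begin{aligned}I=\varnothing:&\qquad q_2q_3-1-\omega\left(5+\pi^2q_1/12\right)\ ,\\I=\{1\}:&\qquad\omega\left[1+r_1+y_1l_1+q_1\left(\pi^2/12-\Lambda_1\right)+q_2q_3\lambda_1\right]\ ,\\I=\{j\},\ j=2,3:&\qquad\omega\left[1+r_j+y_jl_j-q_1\left(\pi^2/12-\Lambda_j\right)-q_2q_3\lambda_j\right]\ .\end{aligned} \tag{36}$$

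Their sum is multiplied by $\hat\theta z_1z_2z_3/N_*=1+\omega(\sum_il_i-2)+\mathcal O_2$. The coefficient of $q_1^2\ddot g_1$ is:

$$\left\langle L\,(\sigma^{-1}+q_2)(\sigma^{-1}+q_3)\right\rangle=-1-\frac{\pi^2q_1}{12}\ . \tag{37}$$

Finally, $D\ln N_*=-2\omega+\mathcal O_2$, so Eqn. 31 becomes:

$$\frac{\mathcal S}4=\Big[1-\frac{\pi^2}8\left(D^2-4\omega D\right)\Big]\frac f{N_*}+\mathcal O_4\ . \tag{38}$$

The derivatives act only on the leading term, $4G-\sum_iq_i^3g_i$, at this accuracy. Collecting the above gives the third result:

$$\boxed{\begin{aligned}\frac{\mathcal S}4={}&\Big\{q_1^2\Big[-q_1\rho_1\,g_1+\big(q_2q_3-1+\omega X_1\big)\dot g_1+\Big(\frac{\pi^2q_1}{24}-1\Big)\ddot g_1\Big]+\text{cyc}\Big\}\\&+4\big(1-\omega+2\omega^2\big)WG+\big(1+\omega Y\big)\dot G-\frac{\pi^2}6\ddot G+\mathcal O_4\end{aligned}} \tag{39}$$

Here $g_i$ and $G$ are given in Eqn. 11, $\rho_i$ and $W$ in Eqs. 33–34, and:

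$$\begin{aligned}X_1&=2-\sum_ir_il_i+q_1\Big(\Lambda_2+\Lambda_3-\Lambda_1-\frac{2\pi^2}3\Big)+q_2q_3\Big(\lambda_1-\lambda_2-\lambda_3+\sum_il_i-2\Big)\ ,\\Y&=\sum_i\Big(\mu_i-\frac{4\Lambda_i}{y_i}\Big)-2+\frac{8\pi^2}3\ .\end{aligned} \tag{40}$$

To the required accuracy, the background quantities at $s_*=e^{-\gamma_E}/K$ are:

$$\begin{aligned}&\omega=\epsilon+\tfrac12\eta+\epsilon^2-\tfrac12\epsilon\eta-\eta\epsilon_3\ ,\qquad\dot\omega=-\epsilon\eta-\tfrac12\eta\epsilon_3\ ,\\&\dot\epsilon=-(1+\epsilon)\epsilon\eta\ ,\quad\ddot\epsilon=\epsilon\eta(\eta+\epsilon_3)\ ,\quad\dot\eta=-(1+\epsilon)\eta\epsilon_3\ ,\quad\ddot\eta=\eta\epsilon_3(\epsilon_3+\epsilon_4)\ .\end{aligned} \tag{41}$$

The first-order part of Eqn. 39 is:

$$\frac{\mathcal S}4=(\eta-\epsilon)\sum_iq_i^3+\epsilon\sum_{i\ne j}q_iq_j^2+8\epsilon\sum_{i<j}q_i^2q_j^2+\mathcal O_2\ ,$$

which is the result of [1], including its normalisation. The second-order part is the order treated in [3, 4], although no term-by-term comparison with those expressions is made here. The third-order part is new. It is finite for flattened triangles because $\Omega$ vanishes at $y_i=0$, by Euler's reflection formula for the dilogarithm.

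### 5.4 Squeezed and equilateral limits

Let $\Delta=1-n_s$ at $k=K/2$. Eqs. 29 and 33 give:

$$\Delta=2\omega+\pi^2\Big(\omega\dot\omega-\frac{\ddot\omega}{12}\Big)+\mathcal O_4\ . \tag{42}$$

For $k_1\ll k_2=k_3$, the consistency relation states that $B=(1-n_s(k_2))P_1P_2$ [1, 20], with no correction linear in $k_1$ [21]. With $q=q_1$, this requires:

$$\mathcal S=\Delta-q\left(3\Delta+\Delta^2-\dot\Delta\right)+o(q)\ . \tag{43}$$

Neither statement was used in the derivation, so both provide tests. To linear order in $q$, the ingredients of Eqn. 39 are:

$$\begin{aligned}&q^2g_1=\epsilon\left(q-\tfrac12\right)\ ,\qquad g_2=g_3=-\eta\ ,\qquad G=\epsilon\left(\tfrac18-\tfrac12q\right)\ ,\qquad\rho_2=\rho_3=1-2\omega q\ ,\\&X_1=1+q\left(\tfrac{13}4-\tfrac52l_1-\tfrac56\pi^2\right)\ ,\qquad X_2=X_3=2-\tfrac14\pi^2(1-q)\ ,\\&Y=2\pi^2-8+q\left(5-10l_1-\tfrac43\pi^2\right)\ ,\\&(1-\omega+2\omega^2)W=1+\omega+q\left(1-\rho_1-\omega-2\omega^2+\dot\omega\right)\ .\end{aligned}$$

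At $q=0$, one finds:

$$\mathcal S=\Big[2(1+\omega)\epsilon+\eta+(2-6\omega)\dot\epsilon+(2-4\omega)\dot\eta+2\ddot\epsilon+2\ddot\eta\Big]+\pi^2\Big(\omega\dot\omega-\frac{\ddot\omega}{12}\Big)\ . \tag{44}$$

Eqs. 2–3 imply $2\delta=\eta+2(1+\delta)(\epsilon-\dot\epsilon)+2\ddot\epsilon+\mathcal O_4$. Together with Eqn. 23, this shows that the square bracket equals $2\omega$, so $\mathcal S=\Delta$. In the term linear in $q$, all dependence on $l_1$ cancels and the coefficient is $-3\Delta-4\omega^2+2\dot\omega$. Thus, both terms of Eqn. 43 are reproduced through third order.

The non-linearity parameter is defined by $B=\frac65f_\text{NL}(P_1P_2+P_2P_3+P_3P_1)$. For an equilateral triangle, $\frac{12}5f_\text{NL}=9\mathcal S/(4\rho_1)$, with $l_i=\ln\frac23$ and $\Lambda_i=\text{Li}_2(\frac13)$. Therefore,

$$\begin{aligned}\tfrac{12}5f_\text{NL}^\text{eq}\simeq{}&\tfrac{11}3\epsilon+\eta+5.650\,\epsilon^2-0.342\,\epsilon\eta-\tfrac83\eta\epsilon_3+6.559\,\epsilon^3-17.969\,\epsilon^2\eta\\&-3.680\,\epsilon\eta^2-9.455\,\epsilon\eta\epsilon_3-0.710\,\eta^2\epsilon_3+2.589\,\eta\epsilon_3(\epsilon_3+\epsilon_4)+\mathcal O_4\ .\end{aligned} \tag{45}$$

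For constant $\epsilon$, this can be compared with section 4. Writing $\frac{12}5f_\text{NL}^\text{eq}=\epsilon+\frac13\epsilon(8-\epsilon)\,\Xi$, Eqs. 19 and 39 respectively give:

$$\begin{aligned}\Xi&=2(1+\delta)\left(\tfrac43\right)^\delta\Big(3\int_0^{1/2}-\int_0^1\Big)dx\,(1-x^2)^\delta\ ,\\\Xi&=1-(1+8l_1)\,\delta+\left(2+8l_1+8l_1^2-8\Omega\right)\delta^2+\mathcal O_3\ .\end{aligned}$$

Both expand to $1+2.24372\,\delta+0.49620\,\delta^2+\dots$, which tests the dilogarithms away from the squeezed limit.

## 6 Conclusions

On the linear equation of motion, the cubic vertex of canonical inflation collapses to Eqn. 11. For constant $\epsilon$, a single integral remains, and the bispectrum is given exactly by the angles and circumscribed circle of the momentum triangle. For a general slow-roll background, the product of three modes is a sum over walks on a cube. This determines the bispectrum at every order and bounds the weight of the polylogarithms which appear. The explicit NNLO expression goes one order beyond the earlier closed forms.

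The results are restricted to tree level, the Bunch–Davies vacuum and backgrounds on which $\mathcal R$ freezes. Convergence of the general slow-roll series is not claimed, and effects invisible at every order, such as oscillations from sharp features, require Eqn. 12 itself. In viable canonical models, the new corrections are far below observational sensitivity. Their practical use is in estimating the error of the NLO formula and in providing benchmarks for numerical codes, including an exact one at large $\epsilon$.

Two directions follow naturally:

- **Non-canonical inflation.** The construction of subsection 5.1 carries over when $s$ is replaced by the sound horizon. The additional vertices, for which slow-roll corrections can be large [4], remain to be treated.
- **Tensor modes.** Gravitons obey Eqn. 4 with $\theta\propto1/a$, so the same approach should extend the mixed bispectra of [6] beyond NLO.

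## A Appendix: Time integrals

Let $\mathbf E=E_1\dots E_\ell$, and let $E^j$ denote the entry $E$ repeated $j$ times. Induction using Eqn. 26 gives the behaviour at small $\sigma$:

$$F_{\mathbf E}=\sum_{j=0}^\ell\frac{(-L)^j}{j!}A_{E_{j+1}\dots E_\ell}+O(\sigma L^\ell)\ .$$

Exchanging the order of integration gives:

$$\int_{\sigma_0}^\infty\frac{d\sigma}\sigma\,e^{-E\sigma}\,\frac{(L-L_0)^m}{m!}\,F_{\mathbf E}(\sigma)=e^{-E\sigma_0}F_{E^{m+1}\mathbf E}(\sigma_0)\ ,$$

where $L_0=L(\sigma_0)$. Taking finite parts, and using the Gamma integral for the empty list, results in:

$$\Big\langle\frac{L^mF_{\mathbf E}}\sigma\Big\rangle=m!\,A_{1^{m+1}\mathbf E}\ ,\qquad\sum_{j\ge0}x^jA_{E^j}=\Gamma(1+x)\,e^{\gamma_Ex}E^{-x}\ . \tag{46}$$

For $Q=L^mF_{\mathbf E}$, define $\tilde Q=mL^{m-1}F_{\mathbf E}-L^mF_{E_2\dots E_\ell}$. For the empty list, the second term is absent and $E_1=0$. Then $d(e^{-\sigma}Q)/d\sigma=e^{-\sigma}[(E_1-1)Q+\tilde Q/\sigma]$. Integrating the derivatives of $e^{-\sigma}Q$ and $e^{-\sigma}Q/\sigma$ yields:

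$$(1-E_1)\langle Q\rangle=\text{f.p.}\,Q+\Big\langle\frac{\tilde Q}\sigma\Big\rangle\ ,\qquad\Big\langle\frac Q{\sigma^2}\Big\rangle=\text{f.p.}\,\frac{e^{-\sigma}Q}\sigma+(E_1-1)\Big\langle\frac Q\sigma\Big\rangle+\Big\langle\frac{\tilde Q}{\sigma^2}\Big\rangle\ . \tag{47}$$

Writing $e^{-\sigma}Q=Q_0(L)+\sigma Q_1(L)+\dots$, the remaining finite part is $Q_1(0)$. It follows from $(1+\partial_L)Q_1=(E_1-1)Q_0+\tilde Q_1$, which has a unique polynomial solution. Since $\tilde Q$ has a smaller value of $m+\ell$ than $Q$, these recursions terminate. Every average is thereby expressed through the numbers $A$. Their lists have length at most $m+\ell$ for $\langle Q\rangle$, and at most $m+\ell+1$ in the other two cases.

It remains to identify $A$. For $\ell\ge1$, differentiating with respect to the first entry and integrating by parts gives:

$$\frac{\partial A_{E\,\mathbf E}}{\partial E}=-\int_0^\infty d\sigma\,e^{-E\sigma}F_{\mathbf E}=\frac{A_{E\,E_2\dots E_\ell}-A_{E_1E_2\dots E_\ell}}{E-E_1}\ . \tag{48}$$

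As $E\to\infty$, only small $\sigma$ contributes, which fixes the integration constant:

$$A_{E\,\mathbf E}-\sum_{j=0}^\ell(-1)^jA_{E^{j+1}}A_{E_{j+1}\dots E_\ell}\to0\ . \tag{49}$$

Starting from $A_E=-\ln E$, each additional entry adds one integration with kernel $dE/(E-E_1)$. The constants are products of shorter $A$'s and the zeta values from Eqn. 46. By induction, a list of length $\ell$ gives a multiple polylogarithm of weight $\ell$. Vanishing or coinciding entries are obtained by continuity. In particular,

$$A_{ab}=\frac{\pi^2}{12}-\text{Li}_2\Big(1-\frac ba\Big)+\ln a\ln b-\frac12\ln^2a\ .$$

In the notation of Eqn. 32, this gives $A_{1r}=\pi^2/12-\Lambda$, $A_{rr}=\pi^2/12+l^2/2$ and $A_{0r}=\pi^2/4+l^2/2$. Eqs. 46–47 then yield all the averages used in subsection 5.3:

$$\begin{aligned}&\langle1\rangle=1\ ,\qquad\langle L\rangle=\langle\sigma^{-1}\rangle=0\ ,\qquad\langle L^2\rangle=\frac{\pi^2}6\ ,\qquad\Big\langle\frac L\sigma\Big\rangle=\frac{\pi^2}{12}\ ,\\&\langle\sigma^{-2}\rangle=-1\ ,\qquad\Big\langle\frac L{\sigma^2}\Big\rangle=-1-\frac{\pi^2}{12}\ ,\qquad\langle F_r\rangle=\lambda\ ,\qquad\langle LF_r\rangle=-\frac\Lambda y\ ,\\&\Big\langle\frac{F_r}\sigma\Big\rangle=\frac{\pi^2}{12}-\Lambda\ ,\qquad\Big\langle\frac{F_r}{\sigma^2}\Big\rangle=1+r+y\Big(l+\Lambda-\frac{\pi^2}{12}\Big)\ ,\qquad\langle F_{rr}\rangle=\frac{l^2/2+\Lambda}y\ ,\\&\langle F_{0r}\rangle=\frac{\pi^2}6+\frac{l^2}2+\Lambda\ ,\qquad\langle F_{r_1}F_{r_2}\rangle=\frac{\pi^2/6-l_1l_2-\Lambda_1-\Lambda_2}{y_3}\ .\end{aligned} \tag{50}$$

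## B Appendix: Computation from five-dimensional de Sitter space

Five-dimensional Einstein gravity with a positive cosmological constant, reduced on a circle, contains a canonical scalar with an exponential potential. Planar dS$_5$ becomes a four-dimensional solution with $a\propto s^{-3/2}$ in the Einstein frame, that is, $\epsilon=1/3$. Comoving slices are those on which the circle has a uniform radius. The late-time metric is therefore conformal to $e^{2\mathcal R}d\mathbf x^2+dx_4^2$.

The tree-level probability of the late-time metric in dS$_5$ is the exponential of a negative constant times the integrated square of its Weyl tensor [22]. For this product metric, the square equals $2\left(R_{ij}R^{ij}-\frac13R^2\right)$, where the three-dimensional Ricci tensor is:

$$R_{ij}=-\partial_i\partial_j\mathcal R+\partial_i\mathcal R\,\partial_j\mathcal R-\delta_{ij}\left(\partial^2\mathcal R+(\partial\mathcal R)^2\right)\ .$$

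Expanding to cubic order and integrating by parts, minus the logarithm of the probability is:

$$3\mathcal C\int d^3x\left[\tfrac23(\partial^2\mathcal R)^2+\tfrac13\mathcal R(\partial^2\mathcal R)^2-\mathcal R(\partial_i\partial_j\mathcal R)^2+\tfrac53\partial^2\mathcal R\,(\partial\mathcal R)^2\right]\ . \tag{51}$$

The constant has been named so that $1/P=4\mathcal Ck^4$. Summed over permutations, the three cubic terms give $\frac23T$, $-2T+\frac32J^2$ and $-\frac53J^2$ respectively. Therefore,

$$\frac B{P_1P_2P_3}=-3\mathcal C\Big(-\frac43T-\frac16J^2\Big)=4\mathcal C\Big(T+\frac{J^2}8\Big)\ , \tag{52}$$

in agreement with Eqn. 20 for every triangle. This tests the $\epsilon^2J^2$ term in Eqn. 11, to which the squeezed limit is insensitive.
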